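\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hypo}[thm]{Hypotheses}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}

\title{Operator Inequalities, Functional Models and Majorant Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abadias, Bello and Yakubovich characterized the parts of certain weighted
backward shifts by a hereditary inequality, for kernels that need not have the
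Nevanlinna-Pick property. We give a short, self-contained proof of their theorem
in its full generality. The Banach algebra theory of the original proof is
replaced by Cauchy's estimates and one geometric series. We also show that one
of the two convergence conditions in the theorem can be omitted.
\end{abstract}

\keywords{functional model; operator inequality; weighted shift; majorant series}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $T\in L(H)$ be a bounded operator on a Hilbert space $H$. To a power series
$\al(t)=\sum_{n\ge0}\al_nt^n$ with real coefficients one associates the operator
\[
\al(T^*,T):=\sum_{n=0}^\infty \al_nT^{*n}T^n,
\]
provided that the sum exists in the strong operator topology (SOT). Since the
work of Agler \cite{Agl82}, the inequality $\al(T^*,T)\ge0$ has been used to
model $T$ by means of the backward shift whose weights are the Taylor
coefficients of $1/\al$. M\"uller \cite{Mul88} constructed such models for
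polynomials $\al$ and for some norm convergent series. Clou\^atre and Hartz
\cite{CH18} treated the Nevanlinna-Pick case, in which $\al_0=1$ and
$\al_n\le0$ for $n\ge1$.

In \cite{ABY}, Abadias, Bello and Yakubovich obtained a model theorem in which
the sign condition is replaced by conditions on the size of the coefficients of
$1/\al$. The purpose of this note is to give an elementary proof of their result.

\subsection{Our setting}
We write $A_W$ for the set of power series with absolutely summable
coefficients, regarded as continuous functions on the closure of the unit disc
$\D$. The following assumptions are exactly those of \cite[Theorem~1.5]{ABY}.

\begin{hypo}\label{hypo}
The function $\al\in A_W$ has no zeros in $\D$, and
$k(t):=1/\al(t)=\sum_{n\ge0}k_nt^n$ also belongs to $A_W$. Moreover,
$\al_0=k_0=1$, all the $k_n$ are positive,
\[
k_n^{1/n}\to1,\qquad L:=\sup_{n\ge0}\frac{k_n}{k_{n+1}}<\infty,
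\]
and
\begin{equation}\label{eq-cond}
\lim_{m\to\infty}\ \sup_{n\ge2m}\ \sum_{m\le j\le n/2}\frac{k_jk_{n-j}}{k_n}=0.
\end{equation}
\end{hypo}

For a Hilbert space $\CE$, let $\CH_k\otimes\CE$ be the Hilbert space of power
series $f=\sum_{n\ge0}f_nt^n$, with $f_n\in\CE$, such that
\[
\|f\|^2:=\sum_{n=0}^\infty k_n\|f_n\|^2<\infty.
\]
The backward shift $B_k\otimes I_\CE$ sends $f$ to $\sum_{n\ge0}f_{n+1}t^n$. In
the scalar case it is denoted by $B_k$. We call $T$ a \emph{part} of an operator
if $T$ is unitarily equivalent to the restriction of that operator to a closed
invariant subspace. When $\al(T^*,T)\ge0$, we put
\[
D:=\al(T^*,T)^{1/2},\qquad \FD:=\ol{DH}.
\]

\subsection{Main results}
The theorem that we reprove is the following.

\begin{thm}[{\cite[Theorem~1.5]{ABY}}]\label{thm-main}
Under Hypotheses~\ref{hypo}, the shift $B_k$ is bounded, and the following are
equivalent for $T\in L(H)$.
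\begin{enumerate}
\item[\textnormal{(i)}] $T$ is a part of $B_k\otimes I_\CE$ for some Hilbert
space $\CE$.
\item[\textnormal{(ii)}] The series $\sum|\al_n|T^{*n}T^n$ and
$\sum k_nT^{*n}T^n$ converge in SOT, and $\al(T^*,T)\ge0$.
\end{enumerate}
If they hold, then \textnormal{(i)} holds with $\CE=\FD$.
\end{thm}

The difficulty of this theorem lies in the estimate $|\al_n|\le Ck_n$. In
\cite[Section~4]{ABY}, it is deduced from the work of El-Fallah, Nikolski and
Zarrabi \cite{FNZ}. One embeds a weighted $\ell^\infty$ algebra compactly into a
multiplier algebra, obtains uniform bounds for inverses in a separable
subalgebra, and passes to the limit along dilations. A second argument
\cite[Remark~5.3]{ABY} uses an auxiliary weight and Gelfand theory, and requires
a stronger condition than \eqref{eq-cond}.

Our starting point is that \eqref{eq-cond} can be read as the coefficientwise
inequality $h^2\le\ep h$, where $h$ is a tail of the series $k$ and $\ep$ is
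small. This inequality can be iterated, so it controls all the powers of $h$.
The estimate then follows by expanding $1/k$ in powers of $h$. No Banach algebra
and no form of Wiener's lemma is used.

Splitting off a polynomial and summing a geometric series is the scheme of
Newman's proof of Wiener's $1/f$ theorem \cite{New75}. Bounding all convolution
powers by the first one is the idea of Kesten's bound for subexponential
distributions (see \cite{FKZ}). Comparisons between the coefficients of a series
and those of an analytic function of it are classical: see Chover, Ney and
Wainger \cite{CNW73}, Rudin \cite{Rud73}, and the account by Embrechts and Omey
\cite{EO84}. The operator part of our proof is the standard computation, which
\cite{ABY} adapts from \cite[Theorem~2.2]{Mul88}. We include it in full.

The same splitting of $k$ yields a complement that is not contained in
\cite[Theorem~1.5]{ABY}.

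\begin{thm}\label{thm-redundant}
Under Hypotheses~\ref{hypo}, if $\sum|\al_n|T^{*n}T^n$ converges in SOT, then so
does $\sum k_nT^{*n}T^n$. Hence the condition on the latter series can be deleted
from Theorem~\ref{thm-main}~\textnormal{(ii)}.
\end{thm}

\subsection{Contents}
Section~\ref{sec-prelim} fixes the notation, and Section~\ref{sec-proof}
contains the proof of Theorem~\ref{thm-main}. In Section~\ref{sec-discussion},
which is not needed for that proof, we establish Theorem~\ref{thm-redundant}
and comment on the scope of the argument.

\section{Preliminaries on majorants and operator series}\label{sec-prelim}

We denote the $n$-th coefficient of a formal power series $f$ by $f_n$. We write
$f\ll g$ if $|f_n|\le g_n$ for every $n$. By the triangle inequality, such
relations can be added and multiplied. Put
\[
\be(t):=\sum_{n=0}^\infty|\al_n|t^n.
\]

An increasing sequence of selfadjoint operators that is bounded above converges
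in SOT \cite[Problem~120]{Hal82}. So if $c_n\ge0$, the series
$\sum c_nT^{*n}T^n$ converges in SOT if and only if there is a constant $C$ with
\begin{equation}\label{eq-sot}
\sum_{n=0}^\infty c_n\|T^nx\|^2\le C\|x\|^2\qquad(\forall x\in H).
\end{equation}
Applying this to the positive and negative parts of the $\al_n$, we see that
$\al(T^*,T)$ exists whenever $\be(T^*,T)$ does.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

For $m\ge1$, we split $k$ as
\begin{equation}\label{eq-split}
k=p+h,\qquad p(t):=\sum_{n<m}k_nt^n,\qquad h(t):=\sum_{n\ge m}k_nt^n.
\end{equation}
The $n$-th coefficient of $h^2$ is $0$ if $n<2m$, and is
$\sum_{j=m}^{n-m}k_jk_{n-j}$ otherwise. Let $\ep_m$ be twice the supremum in
\eqref{eq-cond}. By the symmetry $j\leftrightarrow n-j$,
\begin{equation}\label{eq-tail}
h^2\ll\ep_mh,\qquad\text{and}\qquad \ep_m\to0.
\end{equation}

\begin{lemma}\label{lemma-key}
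Under Hypotheses~\ref{hypo}, each of the series $k^2$, $\al$ and $\be k$ is
majorized by a constant multiple of $k$.
\end{lemma}

\begin{proof}
Since $\al$ is bounded, there is $\de>0$ such that $|k|\ge3\de$ on $\ol\D$. Fix
$m$ so large that $\ep_m\le\de$ and $h(1)<\de$.

The definition of $L$ gives $tk\ll Lk$, and hence $pk\ll p(L)k$, where $p(L)$ is
the value of the polynomial $p$ at $L$. Therefore
\[
k^2=p(k+h)+h^2\ll 2pk+\de k\ll\big(2p(L)+\de\big)k,
\]
which is the first assertion.

Next, iterating \eqref{eq-tail}, we obtain
\begin{equation}\label{eq-h}
h^j\ll\de^{j-1}h\ll\de^{j-1}k\qquad(j\ge1).
\end{equation}
On $\ol\D$ we have $|p|\ge|k|-h(1)>2\de$. By continuity, $|p|>2\de$ on a disc
$\{|t|\le R\}$ with $R>1$. Cauchy's estimates show that the $n$-th coefficient of
$p^{-j}$ has modulus at most $(2\de)^{-j}R^{-n}$. As $k_n>0$ and
$k_n^{1/n}\to1$, there is a constant $A$ with $R^{-n}\le Ak_n$ for all $n$. Thus
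\begin{equation}\label{eq-p}
p^{-j}\ll A(2\de)^{-j}k\qquad(j\ge1).
\end{equation}
Now expand $\al=1/(p+h)$ in powers of $h$. This is an identity of formal power
series: since $h(0)=0$, only finitely many terms contribute to each coefficient.
By \eqref{eq-h} and \eqref{eq-p},
\[
\al=\frac1p+\sum_{j=1}^\infty\frac{(-h)^j}{p^{j+1}}
\ \ll\ \frac{A}{2\de}\,k+\sum_{j=1}^\infty\frac{A\de^{j-1}}{(2\de)^{j+1}}\,k^2
=\frac{A}{2\de}\,k+\frac{A}{2\de^2}\,k^2.
\]
Together with the first assertion, this gives $\al\ll Ck$ for some constant $C$.
Finally, $\be k\ll Ck^2$, and the first assertion applies once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $B:=B_k\otimes I_\CE$. For $f\in\CH_k\otimes\CE$ and $j\ge0$,
\begin{equation}\label{eq-powers}
\|B^jf\|^2=\sum_{n\ge j}k_{n-j}\|f_n\|^2.
\end{equation}
In particular, $\|Bf\|^2\le L\|f\|^2$, so the shift is bounded.

(i) $\Rightarrow$ (ii). We may assume that $H$ is an invariant subspace of $B$
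and that $T=B|H$. Let $c$ be either $k$ or $\be$. By \eqref{eq-powers} and
Lemma~\ref{lemma-key}, there is a constant $C$ such that
\begin{equation}\label{eq-sum}
\sum_{j=0}^\infty c_j\|T^jf\|^2=\sum_{n=0}^\infty(ck)_n\|f_n\|^2\le C\|f\|^2
\qquad(\forall f\in H).
\end{equation}
By \eqref{eq-sot}, both series in (ii) converge in SOT. The case $c=\be$ also
shows that the rearrangement in \eqref{eq-sum} is legitimate for $c=\al$. Since
$\al k=1$, it gives $\langle\al(T^*,T)f,f\rangle=\|f_0\|^2\ge0$.

(ii) $\Rightarrow$ (i). For $x\in H$, put $Vx:=\sum_{n\ge0}(DT^nx)\,t^n$. Then
\[
\sum_{n=0}^\infty k_n\|DT^nx\|^2
=\sum_{n=0}^\infty\sum_{j=0}^\infty k_n\al_j\|T^{n+j}x\|^2
=\sum_{l=0}^\infty(\al k)_l\|T^lx\|^2=\|x\|^2.
\]
The double series converges absolutely, because by Lemma~\ref{lemma-key} and (ii),
\[
\sum_{l=0}^\infty(\be k)_l\|T^lx\|^2\le C\sum_{l=0}^\infty k_l\|T^lx\|^2<\infty.
\]
So $V$ is an isometry from $H$ into $\CH_k\otimes\FD$. Comparing coefficients, we
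get $VT=(B_k\otimes I_\FD)V$. Hence $VH$ is a closed invariant subspace of
$B_k\otimes I_\FD$, and $T$ is unitarily equivalent to the restriction to it.
This proves (i) with $\CE=\FD$.
\end{proof}

\section{Discussion of Theorem~\ref{thm-main}}\label{sec-discussion}

Lemma~\ref{lemma-key} bounds $\al$ in terms of $k$. Theorem~\ref{thm-redundant}
comes from a bound in the opposite direction.

\begin{proof}[Proof of Theorem~\ref{thm-redundant}]
By Lemma~\ref{lemma-key}, $\be k\ll Ck$ for some $C$. Use the splitting
\eqref{eq-split} again, now with $m$ so large that $C\ep_m\le1/2$. Then
$h^2\al\ll\ep_mk\be\ll k/2$. Since $h^2\al=(k-p)^2\al=k-2p+p^2\al$, we have
\[
k=2p-p^2\al+h^2\al\ll2p+p^2\be+\tfrac12k,
\qquad\text{and so}\qquad k\ll4p+2p^2\be.
\]
Suppose that $\be(T^*,T)$ exists, and put $b:=\|\be(T^*,T)\|$ and $s:=\|T\|^2$.
For every $x\in H$,
\[
\begin{split}
\sum_{n=0}^\infty k_n\|T^nx\|^2
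&\le4\sum_{n<m}k_n\|T^nx\|^2
+2\sum_{i=0}^{2m-2}(p^2)_i\sum_{j=0}^\infty|\al_j|\,\|T^jT^ix\|^2\\
&\le\big(4p(s)+2b\,p(s)^2\big)\|x\|^2.
\end{split}
\]
The statement follows from \eqref{eq-sot}.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm-main} uses only one value of $m$. Furthermore,
\eqref{eq-tail} gives $h(r)^2\le\ep_mh(r)$ for $0<r<1$, so that $h(1)\le\ep_m$.
Consequently, in Theorem~\ref{thm-main} the assumptions $k\in A_W$ and
\eqref{eq-cond} can be replaced by the single requirement that
$\ep_m<\frac13\inf_{\D}|k|$ for some $m\ge1$. One takes
$\de=\frac13\inf_\D|k|$ in the proof of Lemma~\ref{lemma-key}.
\end{rem}

\begin{rem}
The same argument shows that if $f\ll Mk$ and $f$ has no zeros in $\ol\D$, then
$1/f\ll Ck$ for some $C$. This is the inversion theorem
\cite[Theorem~4.2~(ii)]{ABY} for the weight $1/k_n$. Indeed, choose $\de>0$ with
$|f|\ge3\de$ on $\ol\D$, and then $m$ with $M\ep_m\le\de$ and $Mh(1)<\de$. Write
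$f=q+g$, where $q$ consists of the terms of degree less than $m$. Then
$g\ll Mh$, so $g^j\ll M\de^{j-1}k$ for $j\ge1$. Also $|q|>2\de$ on $\ol\D$, so
\eqref{eq-p} holds for $q$. It remains to expand $1/(q+g)$ as before.
\end{rem}

\end{document}
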